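\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cd}{\mathcal{C}^\dagger}
\newcommand{\Cs}{\mathcal{C}^{\mathrm{surv}}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Approximating stable translation lengths using fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stable translation length of any homeomorphism of a closed orientable surface of positive genus, acting on the fine curve graph, is within a universal constant $C$ of that of its mapping class relative to a finite set of fixed points. It follows that the stable translation length is always the supremum of those of the finite approximations, and that orbits of period dividing $n$ give an error of at most $C/n$. We show that this order is optimal. We also deduce that an orientation-preserving homeomorphism, in any isotopy class, acts hyperbolically if and only if it is pseudo-Anosov relative to a finite invariant set.
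\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least one. The group $\Homeo(S)$ acts by isometries on the \emph{fine curve graph} $\Cd(S)$, a Gromov hyperbolic graph introduced by Bowden, Hensel and Webb \cite{BHW}. Much of what is known about this action comes from puncturing $S$ and passing to mapping class groups. This article is about how much of the stable translation length of a homeomorphism can be seen in this way.

For $f\in\Homeo(S)$, let $\tl(f)$ be its stable translation length on the nonseparating fine curve graph, or equivalently on $\Cd(S)$. Let $\Pf(f)$ be the collection of finite $f$-invariant subsets of $S$. Each $P\in\Pf(f)$ gives a mapping class $[f]_P$ of $S\ssm P$, called a \emph{finite approximation} of $f$. Its stable translation length $\tl([f]_P)$ on the nonseparating curve graph of $S\ssm P$ is at most $\tl(f)$. Fanoni, Hensel and Le Roux \cite{FHL} proved that
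\begin{equation}\label{eq:sup}
\tl(f)=\sup_{P\in\Pf(f)}\tl([f]_P)
\end{equation}
when the periodic points of $f$ are dense. Using a semi-conjugacy built by Garc\'ia-Sassi and Tal \cite{GT24}, they deduced \eqref{eq:sup} for torus homeomorphisms isotopic to the identity.

Garc\'ia-Sassi and Tal \cite{GT26} have since constructed such a semi-conjugacy for every homeomorphism which is pseudo-Anosov relative to a finite set. Together with the argument of \cite{FHL}, this gives \eqref{eq:sup} for those homeomorphisms, and hence, by work of Guih\'eneuf and Militon \cite{GM}, for all homeomorphisms isotopic to the identity. This approach needs a pseudo-Anosov approximation as input, and it does not bound the periods of the orbits involved.

Our main result has no hypothesis on $f$, and says that fixed points already account for the translation length up to a bounded error.

\begin{thm}\label{thm:main}
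There is a universal constant $C$ with the following property. For every closed orientable surface $S$ of genus at least one and every $f\in\Homeo(S)$, there is a finite set $P\subset\Fix(f)$ such that
\[\tl([f]_P)\geq\tl(f)-C.\]
\end{thm}

Note that $C$ does not depend on the genus. Applying the theorem to the powers of $f$ gives \eqref{eq:sup} in general, with a rate. For $n\geq1$, set
\[\tl_n(f):=\sup\{\tl([f]_P)\mid P\in\Pf(f),\ P\subset\Fix(f^n)\}.\]

\begin{cor}\label{cor:rate}
For every $f\in\Homeo(S)$ and every $n\geq1$,
\[\tl(f)-\frac Cn\leq\tl_n(f)\leq\tl(f).\]
In particular, \eqref{eq:sup} holds for every homeomorphism of $S$.
\end{cor}

No bound that is uniform in $f$ can have a better order:

\begin{prop}\label{prop:sharp}
There is $c>0$ such that for every $n\geq1$ some $f\in\Homeo_0(T^2)$ satisfies $\tl_n(f)=0$ and $\tl(f)\geq c/n$.
\end{prop}

Finally, we characterize the homeomorphisms acting hyperbolically. For homeomorphisms isotopic to the identity, the next statement is due to Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW} on the torus, and to Guih\'eneuf and Militon \cite{GM} in higher genus. On the unpunctured torus, we count Anosov classes as pseudo-Anosov.

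\begin{cor}\label{cor:pA}
An orientation-preserving homeomorphism $f$ of $S$ satisfies $\tl(f)>0$ if and only if $[f]_P$ is pseudo-Anosov for some $P\in\Pf(f)$.
\end{cor}

The proof of Theorem \ref{thm:main} uses neither semi-conjugacies nor rotation theory. Every rectangle in $S$ is crossed by a horizontal continuum $A$ and a vertical continuum $B$ such that $f(A)\cap B$ consists of fixed points. From this we get a curve avoiding $B$ and a curve avoiding $f(A)$ which are in minimal position relative to $\Fix(f)$. The main work is to choose the rectangle so that geodesics between these two curves must follow the axis of $f$ for almost a full period. We then conclude by a local-to-global argument, as in \cite{FHL}. For related work on the fixed points of pseudo-Anosov maps, see Aougab, Futer and Taylor \cite{AFT}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a closed connected orientable surface of genus $g\geq1$, with a fixed smooth structure. A \emph{curve} is a simple closed curve which is not contractible in $S$, and an \emph{arc} is an embedded compact interval. Neither is assumed to be smooth. Homeomorphisms and mapping classes may reverse the orientation, unless we say otherwise.

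\subsection*{Hyperbolic graphs}
We call a connected graph \emph{$\delta$-hyperbolic} if all vertices satisfy
\[d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.\]
The \emph{stable translation length} of an isometry $f$ is $\lim_n d(x,f^n(x))/n$. We need two standard facts. The first describes an axis $\gamma$ and the projection $\tau$ to it.

\begin{lemma}\label{lem:axis}
For every $\delta$ there is $\kappa\geq\max\{\delta,30\}$ with the following property. Let $f$ be an isometry of a $\delta$-hyperbolic graph with vertex set $X$, with stable translation length $L>0$. Then there are maps $\gamma:\R\to X$ and $\tau:X\to\R$ such that, for all $s,t\in\R$ and $x,y\in X$:
\begin{enumerate}
\item $\big|d(\gamma(s),\gamma(t))-|s-t|\big|\leq\kappa$;
\item $|\tau(x)-t|\leq d(x,\gamma(t))+\kappa$ and $|\tau(x)-\tau(y)|\leq d(x,y)+\kappa$;
\item if $\tau(x)+\kappa\leq t\leq\tau(y)-\kappa$, every geodesic from $x$ to $y$ has a vertex within $\kappa$ of $\gamma(t)$;
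\item $d(f(\gamma(t)),\gamma(t+L))\leq\kappa$ and $|\tau(f(x))-\tau(x)-L|\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two fixed points of $f$ at infinity are joined by a $(1,k)$-quasigeodesic $\gamma$, with $k=k(\delta)$. This does not require local finiteness; see \cite[Remark 2.16]{KB}. Choose $\tau(x)$ so that $\gamma(\tau(x))$ is a point of $\gamma$ closest to $x$. Then (1) holds, and (2) and (3) are the usual properties of closest point projections (see \cite{CDP}).

The $(1,k)$-quasigeodesic $f\circ\gamma$ has the same endpoints as $\gamma$. By the Morse lemma there are $\ell\in\R$ and $k'=k'(\delta)$ with $d(f(\gamma(t)),\gamma(t+\ell))\leq k'$ for all $t$. Orient $\gamma$ so that $\ell\geq0$. Iterating gives $d(f^n(\gamma(0)),\gamma(n\ell))\leq nk'$, so $|L-\ell|\leq k'$. This proves the first half of (4). The second half follows because the projections of a point to $\gamma$ and to $f\circ\gamma$ are uniformly close.
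\end{proof}

The second fact is a local-to-global principle, usually attributed to Delzant.

\begin{lemma}\label{lem:chain}
Let $a>0$ and let $(x_i)_{i\geq0}$ be vertices of a $\delta$-hyperbolic graph such that
\[d(x_i,x_{i+2})\geq\max\{d(x_i,x_{i+1}),d(x_{i+1},x_{i+2})\}+2\delta+a\]
for all $i$. Then $d(x_0,x_n)\geq an$ for all $n$.
\end{lemma}

\begin{proof}
Put $D_n=d(x_0,x_n)$. The triangle inequality gives $D_1\geq a$. Suppose that $D_n\geq D_{n-1}+a$. We have
\[D_n+d(x_{n-1},x_{n+1})\leq\max\{D_{n-1}+d(x_n,x_{n+1}),\ D_{n+1}+d(x_{n-1},x_n)\}+2\delta.\]
By the hypothesis, the maximum cannot be the first term. Hence $D_{n+1}\geq D_n+a$.
\end{proof}

\subsection*{Fine and surviving curve graphs}
The vertices of $\Cd(S)$ are the curves of $S$. Two of them are adjacent if they are disjoint or, when $g=1$, if they have at most one common point. For a finite set $P\subset S$, the vertices of the \emph{surviving curve graph} $\Cs(S\ssm P)$ are the isotopy classes in $S\ssm P$ of curves disjoint from $P$. Two distinct classes are adjacent if they have adjacent representatives. We write $d$ and $d_P$ for the distances in these graphs, and use the same letter for a curve and its class. If $P\subset P'$, then $d_P\leq d_{P'}$ on curves disjoint from $P'$.

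In both graphs the nonseparating curves span an isometrically embedded subgraph. Indeed, if an interior vertex of a geodesic is separating, its two neighbors intersect, so they lie on the same side of it. It can then be replaced by a nonseparating curve on the other side. We may therefore compute $\tl(f)$ in $\Cd(S)$ and $\tl([f]_P)$ in $\Cs(S\ssm P)$, and we will do so.

\begin{thm}[\cite{Ras,BHW}]\label{thm:hyp}
There is $\delta$, independent of $S$ and $P$, such that all the graphs $\Cd(S)$ and $\Cs(S\ssm P)$ are $\delta$-hyperbolic.
\end{thm}

From now on $\delta$ is this constant, and $\kappa$ is the universal constant that Lemma \ref{lem:axis} associates to it.

A \emph{bigon} of two smooth transverse curves is a disk in $S$ bounded by one subarc of each. By the bigon criterion, two such curves are in minimal position in $S\ssm P$ exactly when all their bigons meet $P$.

\begin{lemma}[{\cite[Lemma 3.4]{BHW}}; see also {\cite[Lemma 2.3]{FHL}}]\label{lem:BHW}
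Let $a,b$ be smooth transverse curves with $a\cap b\neq\emptyset$. If $P$ is a finite set which is disjoint from $a\cup b$ and meets every bigon, then $d_P(a,b)=d(a,b)$.
\end{lemma}

We also use the standard surgery bound
\begin{equation}\label{eq:surgery}
d(a,b)\leq4|a\cap b|+2.
\end{equation}
To see it, note that a parallel copy of $a$ crosses $b$ transversely at most $2|a\cap b|$ times. While there are at least two crossings, surgery along a subarc of $b$ lowers their number and moves the curve by at most $2$. Curves crossing once are at distance at most $2$.

For a compact set $K\subset S$, let $\D(K)$ be the set of curves disjoint from $K$. Such sets are known to be quasiconvex (see for instance \cite{Bok}). We only need the following elementary case, which is analogous to \cite[Lemma 4.2]{FHL}.

\begin{lemma}\label{lem:convex}
If $K$ is a finite set, an arc or a closed disk, any two curves of $\D(K)$ are joined by a geodesic of $\Cd(S)$ with all its vertices in $\D(K)$.
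\end{lemma}

\begin{proof}
Let $c_0,\dots,c_n$ be a geodesic with $c_0,c_n\in\D(K)$. Choose a neighborhood $W$ of $K$ which is a finite disjoint union of closed disks and misses $c_0\cup c_n$. The set $\bigcup c_i$ is closed and nowhere dense, so some homeomorphism $h$ supported in $W$ sends $K$ into its complement. The curves $h^{-1}(c_i)$ form the required geodesic.
\end{proof}

In particular $d_P\leq d$ on $\D(P)$, and so $\tl([f]_P)\leq\tl(f)$ for $P\in\Pf(f)$.

\subsection*{Rectangles and continua}
A \emph{rectangle} is a subset $R\subset S$ together with a homeomorphism $R\to[0,1]^2$, which determines its left, right, bottom and top sides. A \emph{horizontal crossing} of $R$ is a compact connected subset meeting the left and right sides. A \emph{vertical crossing} is one meeting the bottom and top sides. We will use two classical facts from plane topology.

\begin{lemma}\label{lem:plane}\leavevmode
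\begin{enumerate}
\item If a compact subset of a rectangle $R$ meets every path in $R$ from the bottom side to the top side, then it contains a horizontal crossing.
\item Let $K_1,K_2$ be disjoint compact subsets of a closed disk $E$. If two points are joined by a path in $E\ssm K_1$ and by a path in $E\ssm K_2$, then they are joined by a path in $E\ssm(K_1\cup K_2)$.
\end{enumerate}
\end{lemma}

The first is known as the crossing lemma (see \cite{PZ}). The second follows from the Mayer--Vietoris sequence of the cover of $E$ by the sets $E\ssm K_i$.

\section{Proving the approximation results}\label{sec:main}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:rate}. Fix $f\in\Homeo(S)$ with $L:=\tl(f)>0$, and let $\gamma$ and $\tau$ be given by Lemma \ref{lem:axis} for its action on $\Cd(S)$. We rely on the following statement, which is proved in Section \ref{sec:rectangles}.

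\begin{prop}\label{prop:rectangle}
For every $t\in\R$ there is a rectangle $R\subset S$ such that:
\begin{itemize}
\item $\tau>t-700\kappa$ on $\D(A)$, for every horizontal crossing $A$ of $R$;
\item $\tau<t+700\kappa$ on $\D(B)$, for every vertical crossing $B$ of $R$.
\end{itemize}
\end{prop}

For a pseudo-Anosov map, one should think of a box of definite size whose horizontal sides are unstable segments and whose vertical sides are stable segments.

The fixed points come from the next lemma. The idea of looking at a continuum on which one coordinate is preserved is taken from the method of stretching along paths of Papini and Zanolin \cite{PZ}. Here we apply it to both $f$ and $f^{-1}$, and make no stretching assumption.

\begin{lemma}\label{lem:fixed}
Every rectangle $R$ has a horizontal crossing $A$ and a vertical crossing $B$ such that $f(A)\cap B\subset\Fix(f)$.
\end{lemma}

\begin{proof}
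By Tietze's theorem, the horizontal and vertical coordinates of $R$ extend to continuous functions $\xi,\eta:S\to[0,1]$. The function $\eta-\eta\circ f$ is nonpositive on the bottom side and nonnegative on the top side. By Lemma \ref{lem:plane}(1), there is a horizontal crossing $A$ on which $\eta=\eta\circ f$. In the same way, there is a vertical crossing $B$ on which $\xi=\xi\circ f^{-1}$.

Suppose that $p\in A$ and $f(p)\in B$. Then $\eta(f(p))=\eta(p)$ and $\xi(f(p))=\xi(p)$. Both $p$ and $f(p)$ lie in $R$, where $(\xi,\eta)$ is injective, so $f(p)=p$.
\end{proof}

Next we pass from compact sets to curves in minimal position.

\begin{lemma}\label{lem:tight}
Let $K_1,K_2\subset S$ be compact sets such that $\D(K_1)$ and $\D(K_2)$ are nonempty. Then there are smooth transverse curves $a\in\D(K_1)$ and $b\in\D(K_2)$, and a finite set $P\subset K_1\cap K_2$ which meets every bigon of $a$ and $b$.
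\end{lemma}

\begin{proof}
Among the smooth transverse pairs in $\D(K_1)\times\D(K_2)$, choose $(a,b)$ with $|a\cap b|$ minimal. Every bigon contains an innermost one, whose interior misses $a\cup b$, and there are finitely many of these. So it suffices to show that each innermost bigon $E$ meets $K_1\cap K_2$.

Suppose not. The corners $p,q$ of $E$ are joined by the side $a\cap E$, which misses $K_1$, and by the side $b\cap E$, which misses $K_2$. By Lemma \ref{lem:plane}(2), they are joined by a path $e$ in $E\ssm(K_1\cup K_2)$. We can take $e$ to be a smooth arc with interior in $\inte E$.

Replace both $a\cap E$ and $b\cap E$ by $e$. The new curves are isotopic to the old ones, and still avoid $K_1$ and $K_2$ respectively. They touch along $e$ without crossing, since the intersections at $p$ and $q$ had opposite signs. We can therefore separate and smooth them in a neighborhood of $e$ disjoint from $K_1\cup K_2$. This removes two intersection points, contradicting minimality.
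\end{proof}

Combining these results, we see that the fixed points detect distances along almost a full period of the axis.

\begin{prop}\label{prop:window}
Suppose that $L\geq1404\kappa$. For every $s\in\R$ there is a finite set $P_s\subset\Fix(f)$ with the following property. If $r,r'\in[s,s+L-1404\kappa]$, and $x,x'\in\D(P_s)$ are within $2\kappa$ of $\gamma(r)$ and $\gamma(r')$ respectively, then
\[d_{P_s}(x,x')\geq|r-r'|-9\kappa.\]
\end{prop}

\begin{proof}
Let $R$ be given by Proposition \ref{prop:rectangle} for $t=s-702\kappa$, and let $A,B$ be given by Lemma \ref{lem:fixed}. Each of $B$ and $f(A)$ lies in a closed disk, so Lemma \ref{lem:tight} applies to them. We obtain curves $a\in\D(B)$ and $b\in\D(f(A))$, and a finite set $P_s\subset f(A)\cap B\subset\Fix(f)$ meeting all their bigons. Note that $a$ and $b$ miss $P_s$.

Since $f^{-1}(b)\in\D(A)$, Proposition \ref{prop:rectangle} and Lemma \ref{lem:axis}(4) give
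\[\tau(a)<s-2\kappa,\qquad\tau(b)>s+L-1403\kappa.\]
In particular $d(a,b)>1$, so $a$ and $b$ intersect, and $d_{P_s}(a,b)=d(a,b)$ by Lemma \ref{lem:BHW}.

By Lemma \ref{lem:convex}, there is a geodesic from $a$ to $b$ in $\D(P_s)$. Its image in $\Cs(S\ssm P_s)$ is again a geodesic, so $d$ and $d_{P_s}$ agree on its vertices. By Lemma \ref{lem:axis}(3), it has vertices $z,z'$ within $\kappa$ of $\gamma(r),\gamma(r')$. Therefore
\[d_{P_s}(x,x')\geq d(z,z')-d(x,z)-d(x',z')\geq(|r-r'|-3\kappa)-6\kappa.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $C=5000\kappa$. If $\tl(f)\leq C$, we can take $P=\emptyset$. So assume that $L=\tl(f)>C$, and let
\[P=P_0\cup P_{L/3}\cup P_{2L/3}\subset\Fix(f).\]
For $i=0,1,2$, let $x_i$ be a parallel copy of $\gamma(iL/3)$ disjoint from $P$. Extend the sequence by $x_{i+3}=f(x_i)$. Then all the $x_i$ lie in $\D(P)$, and $d(x_i,\gamma(iL/3))\leq2\kappa$ for $0\leq i\leq4$.

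Since $2L/3\leq L-1404\kappa$, Proposition \ref{prop:window} applies with $s=r=iL/3$ and $r'=(i+2)L/3$, for $i=0,1,2$. Using $d_{P_s}\leq d_P\leq d$, we get
\[d_P(x_i,x_{i+2})\geq\frac{2L}3-9\kappa,\qquad d_P(x_i,x_{i+1})\leq\frac L3+5\kappa.\]
As $[f]_P$ is an isometry, these inequalities hold for every $i\geq0$. Recall that $\delta\leq\kappa$. Lemma \ref{lem:chain}, applied in $\Cs(S\ssm P)$ with $a=L/3-16\kappa$, gives
\[d_P(x_0,f^n(x_0))=d_P(x_0,x_{3n})\geq n(L-48\kappa).\]
Hence $\tl([f]_P)\geq L-48\kappa\geq L-C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The upper bound was noted after Lemma \ref{lem:convex}. For the lower bound, let $Q\subset\Fix(f^n)$ be given by Theorem \ref{thm:main} for $f^n$. The set $P=\bigcup_{j=0}^{n-1}f^j(Q)$ is finite, $f$-invariant and contained in $\Fix(f^n)$, and
\[n\tl([f]_P)=\tl([f^n]_P)\geq\tl([f^n]_Q)\geq n\tl(f)-C.\qedhere\]
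\end{proof}

\section{Rectangles adapted to an axis}\label{sec:rectangles}

We now prove Proposition \ref{prop:rectangle}. We first build an arc and a thin disk which play the roles of an unstable and a stable segment, and then find a rectangle with its sides on them. Only parts (1)--(3) of Lemma \ref{lem:axis} are used, so the setting is symmetric under replacing $\gamma(t)$ by $\gamma(-t)$ and $\tau$ by $-\tau$.

Let $J$ be an arc or a closed disk. An arc $K$ is an \emph{essential return} to $J$ if its endpoints lie in $J$ and closing it up by a path in $J$ gives a noncontractible loop. The interior of $K$ may meet $J$.

The proof of the next lemma uses a version of the subsurface projection of Masur and Minsky \cite{MM2} to the complement of $J$. See \cite{JL} for other uses of such projections in fine curve graphs.

\begin{lemma}\label{lem:projection}
Let $J$ be an arc or a closed disk, and let $K$ be an arc. Let $x,x'\in\D(J)$ and $y,y'\in\D(K)$.
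\begin{enumerate}
\item If $K$ is an essential return to $J$, then $d(x,x')\leq10\,d(x,y)+10\,d(x',y')+12$.
\item If $J\cap K$ is a single endpoint of $K$, there is $z\in\D(J\cup K)$ with $d(x,z)\leq10\,d(x,y)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:S\to\bar S$ be the map collapsing $J$ to a point $p$. Then $\bar S$ is homeomorphic to $S$, and $\rho$ is a homotopy equivalence which restricts to a homeomorphism $S\ssm J\to\bar S\ssm\{p\}$.

We define a map $\pi$ from the curves of $S$ to those of $\bar S$, with $\pi(c)\subset\rho(c)$. If $c\in\D(J)$, set $\pi(c)=\rho(c)$. Otherwise, the image of each component of $c\ssm J$ closes up to a simple loop through $p$. All but finitely many of these loops lie in a given disk around $p$, so the noncontractible loop $\rho\circ c$ is homotopic to a product of finitely many of them. One of them is thus noncontractible, and we choose it as $\pi(c)$.

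If $c$ and $c'$ are adjacent, then $\pi(c)$ and $\pi(c')$ have at most two common points. So $\pi$ is $10$-Lipschitz, by \eqref{eq:surgery}. Moreover, $\pi$ restricts to an isomorphism between the subgraphs spanned by $\D(J)$ and $\D(\{p\})$. By Lemma \ref{lem:convex}, it preserves distances between curves of $\D(J)$.

(1) The argument used to define $\pi$ shows that $\rho(K)$ contains a curve $e$. Both $\pi(y)$ and $\pi(y')$ meet $e$ at most in $p$, so $d(\pi(y),\pi(y'))\leq12$ by \eqref{eq:surgery}. Since $d(x,x')=d(\pi(x),\pi(x'))$, the triangle inequality gives the result.

(2) Here $\rho(K)$ is an arc which meets $\pi(y)$ at most in its endpoint $p$. Pushing $\pi(y)$ off itself to a suitable side, we get a curve $\bar z$ disjoint from $\pi(y)$ and from $\rho(K)$. Then $z=\rho^{-1}(\bar z)$ lies in $\D(J\cup K)$, and $d(x,z)=d(\pi(x),\bar z)\leq10\,d(x,y)+1$.
\end{proof}

For an arc or closed disk $K$, set
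\[I(K):=\{t\in\R\mid\text{some curve of $\D(K)$ is within $\kappa$ of $\gamma(t)$}\}.\]
Lemmas \ref{lem:convex} and \ref{lem:axis}(3) show that
\begin{equation}\label{eq:interval}
[\tau(x)+\kappa,\tau(y)-\kappa]\subset I(K)\quad\text{for all }x,y\in\D(K).
\end{equation}
Furthermore,
\begin{equation}\label{eq:overlap}
\diam\big(I(J)\cap I(K)\big)\leq50\kappa\quad\text{if $K$ is an essential return to $J$.}
\end{equation}
Indeed, let $t,t'\in I(J)\cap I(K)$. Apply Lemma \ref{lem:projection}(1) with $x,y$ within $\kappa$ of $\gamma(t)$ and $x',y'$ within $\kappa$ of $\gamma(t')$. This gives $|t-t'|\leq d(x,x')+3\kappa\leq43\kappa+12$.

We can now construct the substitute for an unstable segment of prescribed size.

\begin{lemma}\label{lem:arc}
For every $t\in\R$ there is a smooth arc $u$ such that $\tau>t$ on $\D(u)$, and such that $\D(u)$ contains a curve with $\tau\leq t+24\kappa$ and a curve with $\tau\geq t+1000\kappa$.
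\end{lemma}

\begin{proof}
Choose a curve $b'$ with $\tau(b')\geq t+1000\kappa$, and a smooth curve $b$ disjoint from it. The arc $u$ will be a subarc of $b$, so that $b'\in\D(u)$. Call a subarc $J\subset b$ \emph{short} if $\D(J)$ contains a curve with $\tau\leq t$. By \eqref{eq:interval}, a short arc satisfies
\[[t+\kappa,t+999\kappa]\subset I(J).\]

There exist two disjoint curves with $\tau\leq t$, and every sufficiently small arc misses one of them. So we can divide $b$ into consecutive short arcs $J_1,\dots,J_m$, with $m\geq3$. For $k<m$, let $u_k=J_1\cup\dots\cup J_k$. As $J_m$ is an essential return to $u_{m-1}$, the bound \eqref{eq:overlap} shows that $u_{m-1}$ is not short.

Let $k$ be the first index such that $u_k$ is not short, and set $u=u_k$. Then $\tau>t$ on $\D(u)$. The arcs $u_{k-1}$ and $J_k$ are short, so there are $x\in\D(u_{k-1})$ and $y\in\D(J_k)$ within $\kappa$ of $\gamma(t+\kappa)$. By Lemma \ref{lem:projection}(2), there is $z\in\D(u)$ with $d(z,\gamma(t+\kappa))\leq21\kappa+1$. Thus $\tau(z)\leq t+24\kappa$.
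\end{proof}

The next lemma produces the rectangle. To get a constant independent of the genus we use a short cycle in a dual graph, an idea from Aougab's proof of uniform hyperbolicity \cite{Aou}.

\begin{lemma}\label{lem:band}
Let $\Delta$ be a smooth closed disk, and let $u$ be a smooth arc transverse to $\partial\Delta$ with no endpoint on $\partial\Delta$. Suppose that $d(x,y)>26$ for all $x\in\D(\Delta)$ and $y\in\D(u)$. Then there is a rectangle $R$ such that:
\begin{enumerate}
\item $R\cap\Delta$ is the union of the left and right sides, and every arc in $R$ joining these sides is an essential return to $\Delta$;
\item the bottom and top sides lie in $u$, and every arc in $R$ joining these sides is an essential return to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=S\ssm\inte\Delta$. Call a component of $u\cap\Sigma$ a \emph{strand} if it is a properly embedded arc of $\Sigma$ and an essential return to $\Delta$. Every other component either contains an endpoint of $u$ or cuts off a disk from $\Sigma$ containing no strand. These other components can be pushed arbitrarily close to $\partial\Sigma$ by an isotopy of $\Sigma$ supported away from the strands. Using the inverse isotopy, any curve in $\inte\Sigma$ can be moved off them without being changed near the strands. Since $\D(\Delta)\cap\D(u)=\emptyset$, it follows that every curve in $\inte\Sigma$ meets a strand.

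\smallskip
\emph{Step 1: a curve crossing few bands.}
Group the strands into isotopy classes of proper arcs of $\Sigma$. Each class lies in a \emph{band}: a rectangle in $\Sigma$, meeting $\partial\Sigma$ in its left and right sides, in which the strands of the class are horizontal segments. We choose the bands pairwise disjoint. Let $E\geq1$ be their number, and let $F$ be the number of complementary regions of the union of $\Delta$ and the bands.

These regions contain no curve, so they are disks. Each of them runs along at least three horizontal sides of bands, because strands are essential and strands in different bands are not isotopic. Hence $1-E+F=2-2g$ and $3F\leq2E$, which gives $F\leq4g-2$.

Consider the dual graph, with a vertex for each region and an edge for each band. All its vertices have valence at least three. Let $k\geq1$ be the length of a shortest cycle. If $k\geq5$, minimality implies that each vertex of this cycle has a neighbor outside the cycle, and that these neighbors are distinct. In that case $2k\leq F$. So in all cases
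\[k\leq\max\{4,2g-1\}.\]

The cycle gives a smooth simple closed curve $c\subset\inte\Sigma$ which crosses $k$ distinct bands, each one vertically and exactly once. It is noncontractible, since it crosses exactly once a loop formed by a strand and a path in $\Delta$. Thus $c\in\D(\Delta)$. By the first paragraph, we may assume that $c$ meets $u$ only in strands.

The points of $c\cap u$ cut $c$ into pieces of two kinds. There are $k$ \emph{connectors}, each running from the last strand met in one band to the first strand met in the next. The other pieces are \emph{rungs}: each joins the bottom and the top of the rectangle between two consecutive strands of a band.

\smallskip
\emph{Step 2: some rung is an essential return to $u$.}
Suppose not, and let $U$ be the union of $u$ and the rungs. Since $u$ is a spanning tree of this graph, $\pi_1(U)$ has trivial image in $\pi_1(S)$. As $c$ is noncontractible, adding a suitable connector to $U$ makes the image nontrivial. Let $\Gamma$ be the union of $U$ and $\min\{k,2g-1\}$ connectors, including this one. The image of $\pi_1(\Gamma)$ is nontrivial and is generated by fewer than $2g$ elements, so it is a proper subgroup of $\pi_1(S)$.

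Let $N$ be a thin regular neighborhood of $\Gamma$. If all components of $\partial N$ bounded disks, then either one of these disks would contain $N$, or $S$ would be obtained from $N$ by attaching disks. The image of $\pi_1(N)$ would then be trivial or all of $\pi_1(S)$. So some component $y$ of $\partial N$ is noncontractible, and $y\in\D(u)$.

The graph $\Gamma$ contains all of $c$ except for at most three connectors, so $|y\cap c|\leq6$. By \eqref{eq:surgery} we get $d(c,y)\leq26$, contradicting the hypothesis.

\smallskip
Finally, let $R$ be the rectangle between consecutive strands which contains a rung that is an essential return to $u$. Its bottom side is an essential return to $\Delta$. Any two arcs in $R$ joining the same pair of opposite sides are homotopic through paths joining those sides, so (1) and (2) hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rectangle}]
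After shifting the parameter, we may assume that $t=0$. By Lemma \ref{lem:arc} and \eqref{eq:interval}, there is a smooth arc $u$ with
\[\tau>\kappa\text{ on }\D(u),\qquad[26\kappa,1000\kappa]\subset I(u).\]
Now apply Lemma \ref{lem:arc} with the axis reversed, and thicken the resulting arc to a smooth closed disk $\Delta$ which still misses the two curves given by that lemma. Then
\[\tau<-\kappa\text{ on }\D(\Delta),\qquad[-1000\kappa,-26\kappa]\subset I(\Delta).\]
We can choose $\partial\Delta$ transverse to $u$ and disjoint from its endpoints. By Lemma \ref{lem:axis}(2), every curve of $\D(\Delta)$ is at distance more than $\kappa\geq30$ from every curve of $\D(u)$. Let $R$ be the rectangle given by Lemma \ref{lem:band}.

The set $\Delta\cup R$ is an annulus with noncontractible core, so there is a curve $e$ disjoint from it. We first estimate $\tau(e)$. Choose $x'\in\D(\Delta)$ within $\kappa$ of $\gamma(-26\kappa)$ and $y'\in\D(u)$ within $\kappa$ of $\gamma(26\kappa)$, so that $d(x',y')\leq55\kappa$. Apply Lemma \ref{lem:projection}(1) with $J=\Delta$, with $K$ the bottom side of $R$, and with $x=y=e$. We get $d(e,x')\leq550\kappa+12$, and so by Lemma \ref{lem:axis}(2)
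\[|\tau(e)|\leq600\kappa.\]

Let $A$ be a horizontal crossing of $R$, and suppose that some $x\in\D(A)$ has $\tau(x)\leq-700\kappa$. The component of $R\ssm x$ containing $A$ is open in $R$, so it contains an arc $A'$ joining the left and right sides. Both $x$ and $e$ belong to $\D(A')$. By \eqref{eq:interval},
\[[-699\kappa,-601\kappa]\subset I(A')\cap I(\Delta).\]
Since $A'$ is an essential return to $\Delta$, this contradicts \eqref{eq:overlap}.

Similarly, let $B$ be a vertical crossing, and suppose that some $y\in\D(B)$ has $\tau(y)\geq700\kappa$. Then there is an arc $B'\subset R$ joining the bottom and top sides with $e,y\in\D(B')$. Hence $[601\kappa,699\kappa]\subset I(B')\cap I(u)$. Since $B'$ is an essential return to $u$, this again contradicts \eqref{eq:overlap}.
\end{proof}

\section{Pseudo-Anosov approximations and optimality of the rate}

It remains to prove Corollary \ref{cor:pA} and Proposition \ref{prop:sharp}. We use the Nielsen--Thurston classification (see \cite{FM}) and the following lower bound.

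\begin{lemma}[\cite{MM1}]\label{lem:MM}
Pseudo-Anosov classes of $S\ssm P$ have stable translation length on $\Cs(S\ssm P)$ at least a positive constant depending only on $g$ and $|P|$.
\end{lemma}

For the usual curve graph this is \cite[Proposition 4.6]{MM1}, and the inclusion of $\Cs(S\ssm P)$ in that graph is $2$-Lipschitz. When $g=1$ and $|P|\leq1$, it is the corresponding classical fact about the Farey graph.

\begin{proof}[Proof of Corollary \ref{cor:pA}]
If $[f]_P$ is pseudo-Anosov, then $\tl(f)\geq\tl([f]_P)>0$ by Lemma \ref{lem:MM}.

Conversely, suppose that $\tl(f)>0$ and fix a prime $n>C/\tl(f)$. By Corollary \ref{cor:rate}, there is $P\in\Pf(f)$ with $P\subset\Fix(f^n)$ and $\tl([f]_P)>0$. Choose such a set of minimal cardinality. We claim that $[f]_P$ is pseudo-Anosov.

It is not periodic, so suppose that it is reducible. No power of it fixes a vertex of $\Cs(S\ssm P)$, so all the reducing curves bound disks in $S$. The orbit of one of them bounds pairwise disjoint disks $E_1,\dots,E_r$, each containing at least two points of $P$. Relative to $P$, the map $f$ is isotopic to a homeomorphism $f_1$ permuting these disks cyclically. Write $E=\bigcup E_i$.

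\smallskip
\textbf{Claim:} if $j\geq1$ and $P'\subset P$ is an $f^j$-invariant set which contains $P\ssm E$ and meets every $E_i$, then $\tl([f^j]_{P'})=\tl([f^j]_P)$.
\smallskip

Indeed, take a smooth curve $a$ in $S\ssm(E\cup P)$. For $k\geq1$, isotope $f_1^{jk}(a)$ within that surface to a curve $b$ in minimal position with $a$. Every bigon of $a$ and $b$ contains a point of $P\ssm E$ or one of the $E_i$, so it meets $P'$. If $a$ and $b$ intersect, Lemma \ref{lem:BHW} gives $d_{P'}(a,b)=d(a,b)=d_P(a,b)$. Otherwise both distances are at most one. The claim follows by letting $k\to\infty$.

By the claim and the minimality of $P$, the set $O=P\cap E$ is a single orbit. It has at least $2r$ points, so $n=|O|\geq2r$. As $r$ divides the prime $n$, we get $r=1$.

Let $Q=P\ssm O$. The universal cover of $S\ssm Q$ is a plane, and some lift of $f_1$ preserves a lift of $E$. Lifting the isotopy, we obtain a lift $\tilde f$ of $f$, and a lift $\tilde p$ of a point $p\in O$, such that $\tilde f^n(\tilde p)=\tilde p$. By Brouwer's theorem, an orientation-preserving homeomorphism of the plane with a periodic point has a fixed point. So $\tilde f$ fixes a point $\tilde q$, which projects to a fixed point $q\notin Q$ of $f$.

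Let $h$ be the homeomorphism obtained by dragging $q$ to $p$ in $S\ssm Q$ along the projection of a path from $\tilde q$ to $\tilde p$. It has a lift which commutes with the deck group and sends $\tilde q$ to $\tilde p$. Since $\tilde f^n$ fixes both points, $hf^nh^{-1}$ and $f^n$ induce the same automorphism of $\pi_1(S\ssm Q,p)$. They are also isotopic relative to $Q$. By the Birman exact sequence (see \cite{FM}), they are isotopic relative to $Q\cup\{p\}$. Using the claim again,
\[n\tl([f]_{Q\cup\{q\}})=\tl([f^n]_{Q\cup\{p\}})=\tl([f^n]_P)>0.\]
But $Q\cup\{q\}$ is an invariant subset of $\Fix(f^n)$ with fewer points than $P$, a contradiction.
\end{proof}

We finish with the examples showing that the rate is optimal.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $m=n+1$. Choose a continuous function $\varphi:\R/\Z\to[0,1]$ with $\varphi(0)=1$ which vanishes outside $(-\frac1{4m},\frac1{4m})$. For $s\in[0,1]$, define homeomorphisms of $T^2=\R^2/\Z^2$ by
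\[H_s(\xi,\eta)=\Big(\xi+\frac sm\varphi(\eta),\eta\Big),\qquad V_s(\xi,\eta)=\Big(\xi,\eta+\frac sm\varphi(\xi)\Big),\]
and set $f=V_1\circ H_1$. The lift $\tilde f$ given by the same formulas moves each point by a vector in $[0,\frac1m]^2$.

Suppose that $(\xi,\eta)$ is fixed by $f^n$. Its displacement under $\tilde f^n$ lies in $\Z^2\cap[0,\frac nm]^2=\{0\}$. This forces $\varphi(\xi)=\varphi(\eta)=0$, so the point is fixed throughout the isotopy $V_s\circ H_s$. Hence $[f]_P$ is trivial for every finite $P\subset\Fix(f^n)$, and $\tl_n(f)=0$.

On the other hand, the three points of $Q=\{(\frac12,\frac12),(\frac1{2m},0),(0,\frac1{2m})\}$ are fixed by $f^m$. Their displacements under $\tilde f^m$ are $(0,0)$, $(1,0)$ and $(0,1)$. By the argument of Llibre and MacKay \cite{LM}, the class $[f^m]_Q$ is pseudo-Anosov. Indeed, otherwise a power of it would preserve either a noncontractible curve or a disk containing at least two points of $Q$. In the first case the three displacements would lie on a line, and in the second case two of them would be equal.

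By Lemma \ref{lem:MM}, there is $c_0>0$, independent of $m$, with $\tl([f^m]_Q)\geq c_0$. Therefore
\[\tl(f)=\frac{\tl(f^m)}m\geq\frac{c_0}{n+1}\geq\frac{c_0}{2n}.\qedhere\]
\end{proof}

\end{document}
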